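# Optimal complements on non-exceptional log Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q=p(p+1)$. For every even $p\ge 10^7$, we prove that a non-exceptional log Fano threefold pair with coefficients in the hyperstandard set $\Phi_p$ has a monotonic $N$-complement with $N\le q(2q-1)$, and that this bound is optimal. The same number is the optimal bound for klt threefold germs and for log del Pezzo pairs, for every $p\ge 10^7$.

## 1. Introduction

Throughout, the ground field is $\mathbb C$.

Birkar [Bir19] proved that Fano type pairs of fixed dimension with fixed hyperstandard coefficients have complements of bounded index. Birkar and Liu [BL, Theorem 1.1] gave the first explicit bound in dimension three: a non-exceptional klt Fano threefold has an $N$-complement with $N<192\cdot 42!\cdot 84^{128\cdot 42^5}$. Loginov [Log] recently lowered this to the sharp value $66$. He obtained the same value for surfaces and klt threefold germs with standard coefficients.

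This leaves open how the bound depends on the boundary. Birkar and Liu raise that question at the end of [BL, §6], and in [BL, §8] they single out the sets
$$\Phi_p=\Big\{1-\frac{k}{pm}\ \Big|\ k,m\in\mathbb Z,\ 0\le k\le p,\ m\ge 1\Big\}.$$
The standard set is $\Phi_1=\Phi_2$, and every finite subset of $[0,1]\cap\mathbb Q$ lies in some $\Phi_p$ with $p$ even. He and Shokurov [HS] compute gaps of surface thresholds for such sets. We know of no optimal complement bound in the literature for any $p\ge3$ in dimension two or three. Put
$$q=p(p+1),\qquad N_p=q(2q-1).$$

**Non-exceptional log Fano threefolds.**

**Theorem 1.1.** *Let $p\ge10^7$. Let $(X,B)$ be a non-exceptional projective klt threefold pair with $B\in\Phi_p$ and $-(K_X+B)$ nef and big. Then $(X,B)$ has a monotonic $N$-complement with $p\mid N$, where $N\le N_p$ if $p$ is even and $N\le 2N_p$ if $p$ is odd.*

*For every $p\ge2$, some such pair has no monotonic $N$-complement with $N<N_p$. Hence the bound for even $p$ is optimal.*

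**Corollary 1.2.** *For arbitrary $p\ge 1$, every such pair has a monotonic $N$-complement with $N\le\max\{2N_p,10^{30}\}$.*

**Threefold singularities and surfaces.** Here the parity of $p$ plays no role.

**Theorem 1.3.** *Let $p\ge10^7$ and $B\in\Phi_p$. Suppose that $(X\ni x,B)$ is a klt threefold germ, or that $(X,B)$ is a projective klt surface pair with $-(K_X+B)$ nef and big. Then there is a monotonic $N$-complement with $p\mid N$ and $N\le N_p$. In both cases the bound is optimal.*

Note that $N_2=66$ is Loginov's bound, and $N_6=3486$ is the index of the three-dimensional Calabi–Yau pair of Esser, Totaro and Wang [ETW]. We expect Theorem 1.3 to hold for all $p\ge2$, but we do not prove it for $3\le p<10^7$. For odd $p$, Theorem 1.1 determines the optimum only up to a factor $2$. Exceptional threefolds are not treated.

*Structure of the proof.* Lifting complements as in [PS01, Bir19, BL] reduces the problem to exceptional surface pairs. For these we distinguish three cases.

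1. All complements are $\frac1{42}$-lc. A class group estimate gives $N=O(p^2)$.
2. Otherwise the surface has a non-klt complement $\Gamma$ of index at most $6$, which dominates only part of $B$. If the reduced part of $\Gamma$ has genus one, we find a torus on which complements form a family of monomials. A monomial of least denominator gives a polygon with few interior lattice points, and this produces $N_p$.
3. For every other $\Gamma$, a suitable $\mathbb P^1$-fibration gives $N=O(p^3)$.

The use of a least denominator in (2) is a toric counterpart of [Log, Lemma 2.4].

*Structure of the paper.* Section 2 fixes notation. Sections 3 and 4 contain lemmas on fibrations and on polygons. Section 5 treats exceptional surfaces and Section 6 treats non-exceptional pairs. Section 7 proves the main theorems.

## 2. Preliminaries

We use the language of [KM98], including the classification of lc surface germs, and the MMP on varieties of Fano type.

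### 2.1. Complements

A *$\mathbb Q$-complement* of $(X,B)$ is a divisor $\Delta\ge B$ with $(X,\Delta)$ lc and $K_X+\Delta\sim_{\mathbb Q}0$. It is a *monotonic $N$-complement* if $N(K_X+\Delta)\sim0$. All complements below are monotonic.

A pair with a $\mathbb Q$-complement is *exceptional* if every $\Delta\ge B$ with $K_X+\Delta\sim_{\mathbb Q}0$ is klt. Otherwise, by convexity, it has a non-klt $\mathbb Q$-complement. Complements pull back along a $-(K_X+B)$-MMP, and such an MMP contracts no component of $\lfloor B\rfloor$ [BL, Lemma 2.12].

A *CY divisor* is a $\mathbb Q$-divisor $\Xi$, not necessarily effective, with $K_X+\Xi\sim_{\mathbb Q}0$. We view it on all birational models by crepant transform, and write $a(E,\Xi)$ for its log discrepancies.

### 2.2. The orbifold part

For $B=\sum b_EE\in\Phi_p$, let $m_E$ be the denominator of $pb_E$. The *orbifold part* of $B$ is
$$D=\sum(1-1/m_E)E\le B.$$

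Call $(X,B)$ *$p$-admissible* if $B\in\Phi_p$, it has a $\mathbb Q$-complement, and some $\Gamma_0\ge D$ is klt with $-(K_X+\Gamma_0)$ ample. The last condition is equivalent to the existence of a klt CY divisor $\Gamma_0'\ge D$ with $\Gamma_0'-D$ big. The same definition is used over a base.

Klt weak log Fano pairs with coefficients in $\Phi_p$ are $p$-admissible, and $p$-admissible pairs are $2p$-admissible. Admissibility is preserved by birational contractions. It is also preserved if we extract an lc place of a $\mathbb Q$-complement $\Delta$ and give it coefficient one: use $(1-\delta)\Delta+\delta\Gamma_0'$ with $\delta$ small.

### 2.3. Known results

**Theorem 2.1.**

1. [Log, Theorem 1.1] *A projective surface pair with standard coefficients and a $\mathbb Q$-complement has an $r$-complement with $r\le66$.*
2. [BL, Theorems 3.11 and 5.2, Proposition 5.3], after [Sho00]. *Let $X$ be a Fano type surface, $D$ a standard boundary, and $S\not\subset D$ a curve. If $(X,D+tS)$ has a $\mathbb Q$-complement for some $t>\frac{41}{42}$, then $(X,D+S)$ has an $r$-complement with $r\in\{1,2,3,4,6\}$.*
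3. [BL, Theorem 3.11] with [Bir21, Theorem 1.8]. *Let $(X,B)$ be exceptional, with $X$ a Fano type surface and $B\in\Phi_p$, and let $G\ge0$. There is $t>0$ such that $(X,\Delta+tG)$ is lc for every $\mathbb Q$-complement $\Delta$.*
4. [FFMP, Theorems 4 and 5] *Let $(X,B)$ be an lc Calabi–Yau pair with standard coefficients, with $X$ of Fano type and $\dim X\le3$. If two components of the reduced boundary meet on a dlt model, then the index of $K_X+B$ is at most $6$.*
5. [Bel09, BMSZ18] *A klt del Pezzo surface of Picard number one has at most four singular points. The coefficients of an lc Calabi–Yau boundary on it sum to at most $3$.*

Let $X$ be a surface as in (5), and let $d_x$ be the absolute determinant of the resolution graph at $x$. The minimal resolution has unimodular Picard lattice, so every ample Weil divisor $G$ satisfies
$$|\operatorname{Cl}(X)/\mathbb ZG|^2=G^2\prod_x d_x.\tag{2.1}$$

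## 3. Fibrations over a curve

Consider a fibration over $\mathbb P^1$ with fibres $F_t$. For a divisor $E$ over $t$, let $\mu_E$ be its multiplicity in $F_t$, and put
$$\lambda_t(\Xi)=\min_{E\text{ over }t}a(E,\Xi)/\mu_E .$$
If $\Xi$ is an lc CY divisor with non-negative horizontal coefficients, nefness of the moduli part [Amb05] gives
$$\sum_t(1-\lambda_t(\Xi))\le2.\tag{3.1}$$
We combine this with an elementary fact: if positive integers $M_t$ satisfy $\sum(1-1/M_t)\le 2$, then all but the two largest divide a single integer $k\le3$.

**Lemma 3.1.** *Let $Y\to\mathbb P^1$ be a contraction, possibly the identity. Let $(Y,B)$ be lc, with $B\in\Phi_p$ and with $-(K_Y+B)$ nef and $\mathbb Q$-linearly trivial over $\mathbb P^1$. Put $\lambda_t=\lambda_t(B)$. Suppose that for each $t$ there is $r_t\le132$ with $r_t(K_Y+B+\lambda_tF_t)\sim0$ near $F_t$. Then $(Y,B)$ has an $N$-complement with $p\mid N$ and $N\le 10^{10}p^2$.*

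*Proof.* Choose a component $E$ of each $F_t$ and put $M_t=m_E\mu_E$. Then $\lambda_t\le1/M_t$. Let $M_0,M_\infty$ be the two largest. By (3.1), the others divide some $k\le3$. Put $r=r_0r_\infty$ and $P=kpr$.

Write $B=B^\flat+\sum l_tF_t$ with $r(K_Y+B^\flat)\sim0$, and put $u_t=l_t+\lambda_t$. Then $\sum l_t\le0$, and the numbers $prM_tl_t$, $ru_0$ and $ru_\infty$ are integers. Therefore
$$s:=u_0+u_\infty+\sum_{t\ne0,\infty}l_t\in\tfrac1P\mathbb Z .$$

If $s\le0$, raise $l_0,l_\infty$ to $u_0,u_\infty$ and add $-Ps$ general fibres with coefficient $1/P$. This gives a $P$-complement.

If $s>0$, then $\lambda_0+\lambda_\infty\ge s\ge1/P$, so we may assume $M_0\le2P$. Raise $l_0$ to $\max\{l_0,u_0-s\}$, and raise $l_\infty$ until the total degree is zero. The new value of $l_\infty$ is at most $u_\infty$. This gives a $PM_0$-complement, and $PM_0\le2P^2\le10^{10}p^2$. ∎

Now consider a surface with function field $\mathbb C(x,y)$, fibred by $x$. A CY divisor $\Xi$ is the polar divisor of a multivalued form
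$$\frac{dx\wedge dy}{\prod_{t\ne\infty}(x-t)^{g_t}\prod_j(y-y_j)^{\xi_j}},\qquad y_j\in\overline{\mathbb C(x)} .$$
Put $g_\infty=2-\sum_{t\neq\infty} g_t$. Let $\sigma_0,\sigma_\infty$ be the sections $y=0,\infty$.

Let $\nu_t$ be the valuation on Puiseux series at $t$. For $E$ over $t$, the valuation $\operatorname{ord}_E/\mu_E$ is the Gauss valuation of a disc $(c,\rho)=\{y\mid\nu_t(y-c)\ge\rho\}$, unique up to conjugation. Computing after a ramified base change gives
$$\frac{a(E,\Xi)}{\mu_E}=\varphi_t(c,\rho):=1-g_t+\rho-\sum_j\xi_j\min\{\rho,\nu_t(c-y_j)\}.$$
The discs form a tree. We call the line of discs $(0,\rho)$ the *axis*.

**Lemma 3.2.** *Let $w$ be the number of points of $\operatorname{Supp}\Xi$ on a general fibre.*

1. *The slope of $\varphi_t$ in any direction of the tree is $1$ minus the sum of the coefficients of the horizontal points lying in that direction.*
2. *If $\Xi$ is klt, then $\lambda_t(\Xi)$ is computed by a divisor $E_t$ with $\mu_{E_t}\le w$.*
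3. *Suppose that $\xi_j\ge0$ whenever $y_j\ne0$. For rational numbers $\rho_t$, almost all zero,*
$$\sum_t(\varphi_t(0,\rho_t)-1)\ge-2-a(\sigma_\infty,\Xi)\sum_t\rho_t .$$

*Proof.* The horizontal coefficients sum to $2$, so (1) follows from the formula.

In (2), the minimum is attained at a branch point of the subtree spanned by the $w$ points, by (1). Such a point is a disc $(y_i,\rho)$ with $\rho=\nu_t(y_i-y_j)$. We may assume that the exponent $\rho$ occurs in $y_i$. Then the multiplicity divides the ramification index of $y_i$, which is at most $w$.

For (3), sum the inequalities $\varphi_t(0,\rho)\ge1-g_t-a(\sigma_\infty,\Xi)\rho$. ∎

## 4. Lattice polygons

The first inequality below is a variant of Bohnert's area bound [Boh, Corollary 3.8], whose extremal triangles go back to [LZ91].

**Lemma 4.1.** *Let $k\ge1000$ be an integer. Let $P\subset\mathbb R^2$ be a lattice polygon of area $V/2$, and let $m$ be a rational interior point with denominator $n>5k$. Put $\Lambda=\mathbb Z^2+\mathbb Zm$. Suppose that every $z\in\Lambda$ with $m+kz\in\operatorname{int}P$ lies in $\mathbb Z^2$. Then*
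$$nV\le2k(k+1)^2,\qquad n\le(k+1)\big(2k(k+1)-1\big).$$

*Proof.* The polygon $K=(P-m)/k$ has area $A=nV/(2k^2)$ with respect to $\Lambda$. We may assume $A>k$.

The points of $\Lambda\cap\operatorname{int}K$ are collinear, since otherwise they generate $\Lambda$ and $n=1$. So $\operatorname{int}K$ misses a coset of $2\Lambda$. A planar convex body without interior lattice points has lattice width at most $1+2/\sqrt3$ [Hur90]. Hence there is a primitive $h\in\Lambda^*$ with $h(K)=[-\alpha,\beta]$ and $\alpha+\beta<5$. Both $\alpha$ and $\beta$ are positive multiples of $1/k$.

Let $\delta$ generate $\Lambda\cap\ker h$. If $\delta\in\mathbb Z^2$, then $h(\mathbb Z^2)=n\mathbb Z$, and so $n<5k$. Thus $\delta\notin\mathbb Z^2$. Let $\ell(s)$ be the length of $K\cap\{h=s\}$ in units of $\delta$. It follows that $\ell(j)\le2$ for every integer $j\in(-\alpha,\beta)$.

The function $\ell$ is concave, with maximum greater than $k/5$. We may assume the maximum is attained at some $s_0>0$. Then $\ell\le2$ on $[-\alpha,0]$, and $\ell(s)\le2+2s/\alpha$ for $s\ge0$.

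Suppose $\beta>1$. Then $\ell(1)\le2$ forces $s_0<1$. So $\ell(s)\le2+2k\min\{s,1-s\}$ on $[0,1]$, and $\ell\le 2$ elsewhere. This gives $A\le10+k/2$, a contradiction.

Thus $\beta\le1$ and $A\le10+\beta^2/\alpha$, which forces $\alpha=1/k<\beta$. A supporting line of $\ell$ at $0$ has slope at most $2k$. Integrating it gives
$$A\le2(1+1/k)+k(1-1/k^2)=(k+1)^2/k.$$
This is the first inequality. It implies the second if $V\ge2$.

Let $V=1$. The maximum of $\ell$ occurs at the height of the middle vertex. So we may take the vertices of $P$ to be $(0,0),(1,0),(0,1)$, with $h(\cdot-m)$ equal to $-1,a,b$ there and $1\le a,b\le k$. Write $m=(u_1,u_2)/n$. Then
$$n=(a+1)u_1+(b+1)u_2,\qquad\gcd(u_1,u_2)=1,\qquad\delta=\pm\tfrac1n(b+1,-a-1).$$
Since $m\pm k\delta\notin\operatorname{int}P$, we have $u_1\le k(b+1)$ and $u_2\le k(a+1)$. If $(a,b)\ne(k,k)$, then $n\le2k^2(k+1)$. If $a=b=k$, coprimality gives $u_1+u_2\le2k(k+1)-1$. ∎

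## 5. Explicit bounds on exceptional surfaces

**Theorem 5.1.** *Let $p\ge10^7$. An exceptional pair $(X,B)$, with $X$ a Fano type surface and $B\in\Phi_p$, has an $N$-complement with $p\mid N$ and $N\le N_p$.*

### 5.1. Set-up

After an MMP, we may assume that $-(K_X+B)$ is nef. Let $\Omega$ be the set of CY divisors $\Delta$ with $\Delta\ge B$ on $X$. All of them are klt. Let $n_0$ be the least $n$ such that $pn(K_X+\Delta)\sim0$ for some $\Delta\in\Omega$. We must show that
$$n_0\le(p+1)(2q-1).$$
The right side exceeds $2p^3\ge2\cdot10^{21}$. Note that the non-zero coefficients of $B$ are at least $1/p$.

**Lemma 5.2.** *Let $X_1\to X$ be a birational morphism with $X_1$ of Fano type. Let $B_1$ be the crepant pullback of $B$, and let $G\ne0$ be an effective divisor on $X_1$. Then there are a birational morphism $X_1\to X'$, a Mori fibre space $X'\to T$, and $\Delta\in\Omega$ such that $G'$ is ample over $T$ and*
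$$\Delta'=B_1'+\tau G'+(\text{an effective pullback from }T).$$
*Primes denote images on $X'$, and $\tau$ is the largest number for which $-(K_{X_1}+B_1)-\tau G$ is pseudo-effective.*

*Proof.* Increase $s$ from $0$ as long as $A_s=-(K_{X_1}+B_1)-sG$ is nef. At the threshold, contract an $A_s$-trivial, $G$-positive extremal ray, and continue. The process ends with a Mori fibre space at $s=\tau$. Then $A_\tau$ is $\mathbb Q$-linearly equivalent to an effective pullback from $T$ plus an effective divisor exceptional over $X'$. Add this divisor to $B_1+\tau G$. ∎

**Lemma 5.3.** *Fix a $\mathbb P^1$-fibration on a birational model of $X$. Assume the following.*

- *Some $\Delta\in\Omega$ has horizontal coefficients in $\frac1{pn_1}\mathbb Z$.*
- *Some $\mathbb Q$-complement $\Gamma$ of $(X,D)$ has non-negative horizontal coefficients.*
- *Some $\mathbb Q$-complement $\Xi$ of $(X,D)$ has $\lambda_t(\Xi)\ge1/M$ for all but at most one $t$.*

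*Then $n_0\le3n_1M$.*

*Proof.* Choose $\Delta^\flat$ with the same horizontal part as $\Delta$ and with $pn_1(K_X+\Delta^\flat)\sim0$. A divisor $\Delta^\flat+\sum c_tF_t$ with $\sum c_t=0$ lies in $\Omega$ exactly when
$$c_t\ge l_t:=\max_E\,(b_E-\operatorname{mult}_E\Delta^\flat)/\mu_E\quad\text{for all }t,$$
where $E$ runs through the curves on $X$ over $t$. The existence of $\Delta$ gives $\sum l_t\le0$.

Put $M_t=m_E\mu_E$ for a maximizing $E$. Then $pn_1M_tl_t\in\mathbb Z$, and both $\lambda_t(\Gamma)$ and $\lambda_t(\Xi)$ are at most $1/M_t$. Take $c_t=l_t$, except at one point where $M_t$ is largest. By (3.1) applied to $\Gamma$, the remaining $M_t$ have least common multiple at most $3M$. ∎

### 5.2. The $\frac1{42}$-lc case

**Proposition 5.4.** *If every $\Delta\in\Omega$ is $\frac1{42}$-lc, then $n_0\le2p^3$.*

*Proof.* Every $m_E$ is at most $42$. By Theorem 2.1(1), there is $G\in|-rK_X|$ with $r\le66$. Apply Lemma 5.2 with $X_1=X$.

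Suppose $T$ is a curve. Then $G'$ has degree $2r$ on a fibre, and the horizontal $m_E$ have least common multiple at most $42^3$. Apply Lemmas 3.2(2) and 5.3 with $\Gamma=\Xi=\Delta$, $n_1\le132\cdot42^3$ and $M=42(2p+132)$. This gives $n_0\le10^{10}p$.

Suppose $T$ is a point. Let the minimal resolution of $X'$ have $\nu$ exceptional curves, with self-intersections $-e_i$ and log discrepancies $\alpha_i\in[\frac1{42},1]$. Summing the adjunction equations over one singular point gives
$$\sum(e_i-2)\alpha_i=2+\sum(\mathrm{val}_i-2)\alpha_i\le3,$$
where $\mathrm{val}_i$ is the valency in the dual graph. There are at most four singular points, so
$$K_{X'}^2+\nu=9+\sum(1-\alpha_i)(e_i-2)\le513.$$

A chain of length $\nu_x$ has $d_x=\sum_{i=0}^{\nu_x}(\alpha_i\alpha_{i+1})^{-1}$, where $\alpha_0=\alpha_{\nu_x+1}=1$. A non-cyclic point has $d_x\le4/\alpha$, where $\alpha$ is the log discrepancy of the fork. In both cases $d_x\le42^2(\nu_x+1)$. By (2.1) and the AM–GM inequality,
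$$k:=|\operatorname{Cl}(X')/\mathbb ZG'|\le66\cdot42^4\cdot(517/5)^{5/2}<3\cdot10^{13}.$$

By Theorem 2.1(5), at most three curves on $X'$ have $m_E\ge5$. So $lpB'$ is integral for some $l\le12\cdot42^3$. Then $klp(K_{X'}+B')$ is linearly equivalent to a multiple of $G'$, and hence $klp(K_{X'}+\Delta')\sim0$. Thus $n_0<3\cdot10^{19}$. ∎

From now on, assume that $a(S_0,\Delta)<\frac1{42}$ for some divisor $S_0$ and some $\Delta\in\Omega$. Extract $S_0$ and apply Theorem 2.1(2). We obtain an $r$-complement $\Gamma$ of $(X,D)$, with $r\in\{1,2,3,4,6\}$ and $a(S_0,\Gamma)=0$.

On a dlt model, $\lfloor\Gamma\rfloor$ is an elliptic curve, a cycle of rational curves, a chain of rational curves, or two disjoint rational curves. In the first two cases $|K+\lfloor\Gamma\rfloor|\neq\emptyset$, because $X$ is rational. Then $\Gamma$ is reduced and $K_X+\Gamma\sim0$.

### 5.3. The genus one case

**Proposition 5.5.** *In the first two cases, $n_0\le(p+1)(2q-1)$.*

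*Proof.* We may assume $n_0>2p^3$.

**Step 1.** We construct a $\mathbb P^1$-fibration with two sections that are lc places of $\Gamma$.

Let $X_1\to X$ be the minimal resolution of the singular points on $\Gamma$. Its exceptional curves lie in $\Gamma$, and the other singular points are Du Val. Apply Lemma 5.2 with $G=\Gamma\sim-K_{X_1}$. A $K$-negative contraction of a Du Val surface produces a smooth point. So $X'$ is Du Val, and it is smooth along $\Gamma'$.

If $T$ is a point and $\Gamma'$ is irreducible, then (2.1) gives $n_0\le\sqrt{9\cdot2^8}=48$.

If $T$ is a curve and the horizontal part of $\Gamma'$ is irreducible, then at most one fibre contains lc places of $\Gamma$. Lemmas 3.2(2) and 5.3, with $\Xi=\frac12(\Gamma+\Delta)$ and $n_1=2$, give $n_0\le24(p+1)$. So if $T$ is a curve, $\Gamma'$ contains two sections.

It remains to consider the case where $T$ is a point and $\Gamma'$ is a cycle of two or three curves. Take two components $C_1,C_2$, of anticanonical degrees $d_1,d_2$. Then $d_1+d_2\le9$, and a multiple of $d_2C_1-d_1C_2$ is principal. The resulting pencil is resolved by one weighted blow-up at each point of $C_1\cap C_2$, of log discrepancy at most $9$ over $X'$. Exactly two lc places are horizontal. So, after Stein factorization, the fibres are rational and these two places are sections.

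In either remaining case, choose coordinates in which the sections are $\sigma_0$ and $\sigma_\infty$. Then
$$a(\sigma_0,\Delta^*)+a(\sigma_\infty,\Delta^*)\le18\quad\text{for all }\Delta^*\in\Omega.\tag{5.1}$$
Every other horizontal divisor is a curve on $X$ with $m_E=1$, along which $\Delta$ agrees with $B$.

The form defining $\Gamma$ is $h(x)\,dx\wedge dy/y$. Here $h\,dx$ has simple poles because $\Gamma$ is lc, and no zeros because $\Gamma\ge0$ on $X$. So we may take the form to be $dx\wedge dy/(xy)$.

**Step 2.** We estimate the valuations of the curves on $X$.

Let $\Omega'\subset\Omega$ consist of the members of the form
$$\Delta-\tfrac1p\operatorname{div}\Big(y^s\prod_{t\ne\infty}(x-t)^{c_t}\Big),\qquad s,c_t\in\mathbb Q.$$
Fix $\Delta^*\in\Omega'$, with associated functions $\varphi_t$. Let $E$ be a curve on $X$ over $t$, and put $\rho_E=\operatorname{ord}_E(y)/\mu_E$. Recall that $a(E,\Gamma)\in\{0,1\}$.

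If $t\ne0,\infty$, the disc formula for $\Gamma$ shows that $\mu_E=m_E=1$ and that $E$ is the disc $(0,\rho_E)$. Hence $\varphi_t(0,\rho_E)\le1$.

If $t\in\{0,\infty\}$, then either $E$ lies on the axis, or $m_E=1$ and $E$ has distance $1/\mu_E$ from $(0,\rho_E)$. By (5.1), the slopes of $\varphi_t$ away from the axis are at least $-17$. In both cases
$$\mu_E\,\varphi_t(0,\rho_E)\le18/m_E.\tag{5.2}$$

Put $\kappa_0=\sum_t\max_E\rho_E$ and $\kappa_\infty=-\sum_t\min_E\rho_E$. These numbers do not depend on $\Delta^*$. Lemma 3.2(3), applied to $y$ and to $1/y$, gives
$$\kappa_\infty\, a(\sigma_\infty,\Delta^*)\le36,\qquad\kappa_0\,a(\sigma_0,\Delta^*)\le36.$$
Exchanging the sections if necessary, assume $\kappa_0\ge\kappa_\infty$. For curves $E,E'$ on $X$ over the same point, we get
$$|\rho_E-\rho_{E'}|\,a(\sigma_0,\Delta^*)\le(\kappa_0+\kappa_\infty)\,a(\sigma_0,\Delta^*)\le72.\tag{5.3}$$

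**Step 3.** We pass to a family of monomials.

For $t\ne0,\infty$, the inequalities defining $\Omega'$ over $t$ read $c_t\le\gamma_t(s)$. Here $\gamma_t$ is a minimum of affine functions, one for each curve on $X$ over $t$. Raising $c_t$ to $\gamma_t(s)$ preserves all the other inequalities.

Let $s_0$ be the least value of $s$ on $\Omega'$. It exists because $a(\sigma_0,\cdot)>0$ on $\Omega'$ and the conditions are rational polyhedral. Choose a curve $C_t$ that computes $\gamma_t(s)$ for all $s$ slightly less than $s_0$. Multiply $y$ by a function of $x$ so that $\rho_{C_t}=0$ for all $t\neq0,\infty$.

Every prime divisor of the torus with coordinates $x,y$ is now a curve on $X$. On this torus, $pB$ is the divisor of a Laurent polynomial $f$. For $m\in\mathbb Q^2$, let $\Delta_m$ be the polar divisor of
$$\Big(\frac{x^{m_1}y^{m_2}}{f}\Big)^{1/p}\,\frac{dx\wedge dy}{xy}.$$
The set $Q=\{m\mid\Delta_m\in\Omega\}$ contains a point with $s=s_0$. It is defined by inequalities
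$$\langle m,v_E\rangle\le h_E,\qquad v_E=(\operatorname{ord}_Ex,\operatorname{ord}_Ey),\qquad m_Eh_E\in\mathbb Z,$$
indexed by the curves $E$ on $X$ with $v_E\neq 0$.

We may discard the curves over $t\ne0,\infty$ with $\rho_E<0$. Indeed, they impose lower bounds on $s$ that still hold slightly below $s_0$. If discarding them enlarged $Q$, convexity would contradict the minimality of $s_0$.

Let $P$ be the Newton polygon of $f$. The log discrepancy of $\Delta_m$ at the toric valuation $v$ is
$$\psi_m(v)=\tfrac1p\big(\langle m,v\rangle-\min_P\langle\cdot,v\rangle\big).$$
Thus $Q\subset\operatorname{int}P$. By (5.2) and (5.3), we have $\psi_m(v_E)\le72/m_E$ for all $m\in Q$ and all remaining $E$. This also holds for $\sigma_0$ and $\sigma_\infty$ if they are curves on $X$.

**Step 4.** We minimize the denominator.

Choose $m\in Q$ of least denominator $n$. Then $n\ge n_0>2p^3$. Put $\Lambda=\mathbb Z^2+\mathbb Zm$. We claim:

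> (∗) If $z\in\Lambda$ and $\langle z,v_E\rangle>-1/m_E$ for all remaining $E$, then $z\in\mathbb Z^2$.

Otherwise $z=im-u$ with $u\in\mathbb Z^2$ and $0<i<n$. Then $\langle u,v_E\rangle<ih_E+1/m_E$, so $\langle u,v_E\rangle\le ih_E$ by integrality. Hence $u/i\in Q$, contradicting the choice of $m$.

By Step 3, (∗) applies whenever $m+72pz\in\operatorname{int}P$. Lemma 4.1 with $k=72p$ gives
$$V:=2\operatorname{area}(P)<4\cdot10^5<p.$$

Consider the curve $f=0$ on a smooth toric surface whose fan refines the normal fan of $P$. It avoids the fixed points. Its intersection number with each boundary curve is at most $V$. Its multiplicities in the torus are at most $V$, by the Bernstein–Kushnirenko bound. Since $V<p$, the divisor $\Delta_{m'}$ is klt for every rational $m'\in\operatorname{int}P$.

If $m+pz\in\operatorname{int}P$, we therefore have
$$0<a(E,\Delta_{m+pz})=a(E,\Delta_m)+\langle z,v_E\rangle\le1/m_E+\langle z,v_E\rangle .$$
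So (∗) applies again, and Lemma 4.1 with $k=p$ gives $n\le(p+1)(2q-1)$. ∎

### 5.4. The genus zero case

**Proposition 5.6.** *In the remaining two cases, $n_0\le2p^3$.*

*Proof.* The lc places of $\Gamma$ are the rational points of a possibly degenerate segment, or they are two isolated points. Call an lc place $E$ *active* if $a(E,\Delta)\le1$ for some $\Delta\in\Omega$. The place $S_0$ is active. By Theorem 2.1(3), $a(E,X,0)=\operatorname{ord}_E\Gamma$ is bounded on active places, so there are finitely many of them.

Orient the set of lc places, and let $S$ be the last active one. Call $S$ and the lc places before it *early*. For every $\Delta\in\Omega$,
$$a\big(E,\tfrac12(\Gamma+\Delta)\big)\ge\tfrac1{12}\quad\text{unless $E$ is early.}\tag{5.4}$$
Also, every curve on $X$ with $m_E\ge7$ is early.

Extract $S$ if necessary, and apply Lemma 5.2 with $G=S$. We obtain $X'\to T$ and
$$\Delta'=(1-a)S+B'+(\text{vertical part}),\qquad a=\min_\Omega a(S,\cdot)\le1,$$
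where $B'$ is the transform of $B$ with $S$ omitted. Put $\Xi=\frac12(\Gamma+\Delta)$. The curve $S\subset X'$ is smooth and rational, since the lc places form no loop.

**Step 1.** For one of the two orientations, the following holds.

> (†) Either $T$ is a point and $S^2\le4p+6$, or $T$ is a curve and $m_E\le2p$ for every horizontal curve $E\ne S$.

Suppose (†) fails. We first find a $\mathbb P^1$-fibration with the following properties: $S$ and another lc place $S^*$ are sections, $a(S^*,\Delta)<\frac1{2p}$, and the other horizontal coefficients of $\Delta$ are coefficients of $B$. If $T$ is a curve, take $S^*$ to be the curve with $m_E>2p$.

If $T$ is a point, adjunction shows that the strict transform $\tilde S$ on the minimal resolution satisfies $\tilde S^2\ge S^2-2>4p+4$. As in [HS, §2], the system $|\tilde S|$ maps onto a surface of minimal degree. We get a birational morphism to some $\mathbb F_k$, which is an isomorphism near $\tilde S$ and takes it to a section. Since $\Gamma-S$ is effective, $k\ge\tilde S^2-4>4p$.

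Let $S^*$ be the negative section. Its log discrepancy is at most $2/k$ for every effective CY divisor. So it is an lc place of $\Gamma$, and $a(S^*,\Delta)<\frac1{2p}$. Any other horizontal curve meets $\tilde S$ and is not in $\Gamma$, so it is not exceptional over $X'$. This gives the fibration.

Degrees on a general fibre now give $a+a(S^*,\Delta)\ge1/p$. Thus the failure of (†) implies $a>\frac1{2p}$. By Lemma 3.2(1), any vertical lc places fill the line joining $S$ to $S^*$. So $S$ and $S^*$ are the two ends. For the opposite orientation, $S^*$ is the last active place and $\min_\Omega a(S^*,\cdot)<\frac1{2p}$. Hence (†) holds for it.

**Step 2.** Suppose $T$ is a curve.

The vertical early places lie over at most one point. Apply (5.4) and Lemmas 3.2(2) and 5.3, with $n_1\le2p$ and $w\le2p+12$. This gives $n_0\le150p^2$.

**Step 3.** Suppose $T$ is a point. We either bound $n_0$ or make $S$ a fibre.

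Let $o\in S$ be the point corresponding to the part of the segment before $S$, if there is such a part. Over any other point of $S$, the curves of the minimal resolution are not lc places of $\Gamma$, since they would be active. So such a point is a plt cyclic quotient point of $(X',S)$, of some order $d$. The curve adjacent to $S$ has log discrepancy $1/d$ for $(X',S)$, and therefore $d\le6$. If $o$ exists, adjunction leaves room on $S\setminus\{o\}$ only for one singular point or for two $A_1$ points.

First consider the following situation.

> (‡) We have $d_o\le36$ if $o$ exists, and $m_E\le6$ for all curves $E\ne S$ on $X'$.

Some $l\le2160$ then makes every Weil divisor Cartier along $S$. Put $b=lS^2$. The Weil divisor $G=60p(K_{X'}+S+B')$ satisfies $G\equiv cS$, with $bc=lG\cdot S\in\mathbb Z$. The torsion divisor $l(bG-bcS)$ is Cartier along $S$, so its cyclic cover is étale over $S\cong\mathbb P^1$. The preimage of the ample curve $S$ is connected, so the cover is trivial. Hence $n_0\le60l^2S^2\le2\cdot10^9p$.

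If $o$ does not exist, then (‡) holds. Otherwise, take a dlt modification of $\Gamma$ over $o$. The preimage of $S$ is a chain $S,S_1,\dots,S_k$. After blowing up nodes, we may assume that the transform of $S$ has negative self-intersection. The whole chain is indefinite. Let $i$ be least such that $S,\dots,S_i$ is not negative definite.

- If this subchain is negative semidefinite, then $i<k$. Put $\sigma=S_{i+1}$.
- If it is indefinite and $S_i$ meets a further component of $\lfloor\Gamma\rfloor$, make it semidefinite by a weighted blow-up at that node. This is possible because such a blow-up lowers $S_i^2$ by any prescribed positive rational number. Let $\sigma$ be the new curve.
- Otherwise $i=k$, and $S_k$ is an end of the segment. Put $\sigma=S_k$.

Let $W\to X'$ extract only $\sigma$, and let $\beta$ be the order of the cyclic point $S\cap\sigma$.

In the third case, $S^2<0$ on $W$, and so $|S^2|\ge\frac1{6\beta}$. The Hodge index theorem gives $S^2\sigma^2<\beta^{-2}$, hence $\beta|\sigma^2|<6$. By adjunction, the orders of the other singular points on $\sigma$ have product at most $6$. So $d_o<36$. No curve on $X'$ other than $S$ is early, so (‡) holds.

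In the first two cases, $S^2=0$ on $W$. Since $W$ is of Fano type, $S$ supports a fibre of a $\mathbb P^1$-fibration with irreducible fibres.

**Step 4.** We bound $n_0$ using this fibration.

The only horizontal lc place is $\sigma$, because any other would be an active place after $S$. So we may take $n_1\le6$.

The equation $2/\mu_S=2-\deg\operatorname{Diff}_S(0)$ gives $\mu_S\le12$. (If there are two further $A_1$ points on $S$, then $S^2=0$ forces $\beta=1$.) On $X'$, adjunction and (†) give $B'\cdot S\le2+aS^2\le4p+8$. Hence $\Xi$ has $w\le50p^2$ horizontal points.

Take divisors $E_t$ for $\Xi$ as in Lemma 3.2(2). If at most one of them is an lc place of $\Gamma$, then (5.4) and Lemma 5.3 give $n_0\le18\cdot600p^2$.

So assume that $E_0$ and $E_\infty$ are lc places, with multiplicities $\mu_0$ and $\mu_\infty$. By (3.1), $\lambda_t(\Gamma)=1$ for $t\ne0,\infty$. For such $t$, the fibre of $W$ is a curve $C_t$ on $X$, with $\mu_{C_t}=m_{C_t}=1$, which computes $\lambda_t(\Gamma)$. Moreover $\lambda_t(\Xi)\ge\frac12$. By Lemma 5.3, it suffices to prove
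$$\lambda:=\lambda_0(\Xi)+\lambda_\infty(\Xi)\ge\frac1{84p^2}.\tag{5.5}$$

Outside $F_0\cup F_\infty$, the coefficients of $\Xi$ on $W$ lie in $\frac1{120p}\mathbb Z$. So $\Xi$ differs by a multiple of $F_0-F_\infty$ from a CY divisor of index dividing $120p$. It follows that $120p\mu_0\mu_\infty\lambda$ is a positive integer. This proves (5.5) when $\mu_0,\mu_\infty\le6$.

Suppose $\sigma$ is a bisection. The lc places over $0$ lie on the line joining its two Puiseux branches. These branches are conjugate, since the lc places form no loop. The function $\varphi_0$ of $\Xi$ is convex and symmetric on this line, so the midpoint also computes $\lambda_0(\Xi)$. We may therefore take $\mu_0\le2$, and likewise $\mu_\infty\le2$.

Suppose $\sigma=\sigma_\infty$ is a section. The other horizontal points $z_1,\dots,z_h$ of $\Gamma$ have total coefficient $1$, and $2\le h\le6$. Translate $y$ so that $\sum z_i=0$, and put $\rho_t^*=\min_i\nu_t(z_i)$. Each $\rho^*_t$ has denominator at most $6$. The product formula, applied to a non-zero elementary symmetric function of the $z_i$, gives $\sum_t\rho_t^*\le0$.

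By Lemma 3.2(1), the divisors computing $\lambda_t(\Gamma)$ are the discs $(0,\rho)$ with $\rho\le\rho_t^*$. Write $E_0$, $E_\infty$ and the $C_t$ as discs $(0,\rho_t)$. Put $A=a(\sigma,\Delta)$, so that $A\ge\frac1{6p}$. Lemma 3.2(3) gives
$$\lambda\ge-\frac A2\sum_t\rho_t\ge\frac A2\sum_t(\rho_t^*-\rho_t).$$
If $\rho_t=\rho_t^*$ for both $t=0$ and $t=\infty$, then $\mu_0,\mu_\infty\le6$. Otherwise $\lambda\ge A/(12w)$. Degrees on a general fibre give $w\le7+p(1+A)\le7p^2A$, and (5.5) follows. ∎

Propositions 5.4, 5.5 and 5.6 prove Theorem 5.1.

## 6. The non-exceptional case

### 6.1. Lifting complements

The next lemma adapts [PS01] and [Bir19, Proposition 6.7]. The condition that the auxiliary boundary dominates $D$ ensures that the index does not grow. The base $Z$ may be a point.

**Lemma 6.1.** *Let $(Y/Z\ni z,B)$ be $\mathbb Q$-factorial and $p$-admissible, with $-(K_Y+B)$ nef over $Z$. Suppose that some $\Xi\ge D$ has the following properties: $-(K_Y+\Xi)$ is ample over $Z$, the pair $(Y,\Xi)$ is klt outside the fibre over $z$, and $a(E,Y,\Xi)\le0$ for some lc place $E$ of $(Y,B)$.*

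*Then adjunction to some lc place over $z$ gives a projective $p$-admissible pair $(S,B_S)$ whose $N$-complements with $p\mid N$ lift to $(Y/Z\ni z,B)$.*

*Proof.* Move along the segment from $\Gamma_0$ to $\Xi$ until some lc place of $B$ first has log discrepancy zero. Call the resulting divisor $\Xi_1$. For small $\delta>0$, the boundary $(1-\delta)B+\delta\Xi_1$ is lc and log Fano over $Z$, and its lc places are lc places of $B$. Tie breaking against $\Gamma_0$ [Kol07, §8.7] gives such a boundary $\Gamma\ge D$ with a unique lc place $S$.

If $S$ is exceptional over $Y$, extract it and pull back $B$ crepantly. Replace $\Gamma$ by $S$ plus the strict transform of $D+(1-\eta)(\Gamma-D)$, with $\eta>0$ small. In all cases we now have $(Y,\Gamma)$ plt, $\lfloor\Gamma\rfloor=S$, $\Gamma\ge D$, and $-(K_Y+\Gamma)$ ample over $Z$.

At a prime divisor of $S$ of local index $l$, the coefficient of $B_S$ is $1-(1-\sum k_Eb_E)/l\in\Phi_p$, with integers $k_E\ge0$. At most one component of $D$ passes through this divisor. So the orbifold part of $B_S$ is at most $\operatorname{Diff}_S(D)$, and $(S,B_S)$ is $p$-admissible.

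On a log resolution $U$, write the crepant pullbacks of $B$ and $\Gamma$ as $S+B_1$ and $S+\Gamma_1$. Put
$$\Theta=\lfloor NB_1+\Gamma_1\rfloor,\qquad L=-N(K_U+S)-\Theta.$$
Then
$$L-S=K_U+\lceil-N(K_U+S+B_1)-(K_U+S+\Gamma_1)\rceil.$$
By Kawamata–Viehweg vanishing, sections of $L|_S$ lift to $U$.

Let $B_S^+$ be the crepant pullback of an $N$-complement of $(S,B_S)$. The coefficients of $\Gamma_1$ are less than $1$, so $NB_S^+-\Theta|_S$ is an effective member of $|L|_S|$. Lift it to $G\in|L|$, and let $B^+$ be the pushforward of $S+(\Theta+G)/N$. Then $N(K_Y+B^+)\sim0$. We have $B^+\ge B$, because $Nb_E\in\frac1{m_E}\mathbb Z$ and $\Gamma\ge D$.

By inversion of adjunction, $(Y,B^+)$ is lc near $S$. If it were not lc elsewhere over $z$, then $(1-\epsilon)B^++\epsilon\Gamma$ would violate the connectedness theorem for small $\epsilon$. ∎

### 6.2. Surfaces and threefolds

**Theorem 6.2.** *Let $p\ge10^7$ and $e=\operatorname{lcm}(2,p)$. Let $(X,B)$ be a projective $e$-admissible pair with $B\in\Phi_p$.*

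1. *If $\dim X=2$, it has an $N$-complement with $p\mid N$ and $N\le N_p$.*
2. *If $\dim X=3$ and it is not exceptional, it has an $N$-complement with $e\mid N$ and $N\le(e/p)N_p$.*

*Proof.* We prove (1) and then (2), by the same argument. By Theorem 5.1, we may assume that $(X,B)$ is not exceptional.

Pass to a $\mathbb Q$-factorial model containing an lc place $S$ of a $\mathbb Q$-complement. Give $S$ coefficient one, and run a $-(K+B)$-MMP. We obtain an $e$-admissible pair $(Y,B)$ with $S\subset\lfloor B\rfloor$ and $-(K_Y+B)$ semi-ample. Let $Y\to Z_0$ be the associated contraction. Write $B=S+D+M$, where $D$ is the orbifold part with respect to $e$.

Suppose first that $M$ is big over $Z_0$. Then $M-k(K_Y+B)\sim_{\mathbb Q}A+G$ for some $k$, with $A$ ample and $G\ge0$. Lemma 6.1 applies to $\Xi=B-\delta M+\delta G$ for small $\delta$. We conclude by Lemma 3.1 if $\dim Y=2$. If $\dim Y=3$, we conclude by (1), doubling the index if necessary.

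Otherwise, run an $M$-MMP over $Z_0$. It is crepant for $B$ and does not contract $S$. It ends with a fibration $\pi:Y\to Z$ on which $M$ is vertical. If $Z$ is a point, continue with a $(K_Y+D)$-MMP to a Mori fibre space. The horizontal part of $B$ now has standard coefficients. It contains $S$, because $-(K_Y+D)$ is big.

**Case 1.** $Z$ is a point and $\rho(Y)=1$.

If $(Y,B)$ is not plt near $S$, its index is at most $6$ by Theorem 2.1(4). Otherwise, the preimage of $S$ in the index one cover is normal and ample, hence irreducible. The covering group acts faithfully on the residue of the volume form. So the index of $K_Y+B$ divides that of $K_S+B_S$, which is at most $66$. We may take $N\le66e$.

**Case 2.** $\dim Z=1$.

We check the hypothesis of Lemma 3.1. Over a neighbourhood of $t$, extract a vertical lc place of $B+\lambda_tF_t$, and contract the other components of the fibre. The resulting boundary is standard and relatively $2$-admissible.

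Apply Lemma 6.1 with $\Xi=\Gamma_0+F_t$. Adjunction gives a Calabi–Yau pair of index at most $66$, so there is a local complement of index $r_t\le132$. It equals the boundary itself, which is relatively Calabi–Yau and contains the reduced fibre. Lemma 3.1 gives $N\le10^{10}e^2<N_p$.

**Case 3.** $\dim Z=2$.

On the generic fibre there is a quadratic differential $\theta$ with polar divisor $2B$ and residue $1$ along $S$. After a finite cover, it becomes a constant multiple of $(dy/y)^2$. For a rational bicanonical form $\eta$ on $Z$, define $B_Z$ by
$$\operatorname{div}(\theta\otimes\eta)+2B=\pi^*(\operatorname{div}\eta+2B_Z).\tag{6.1}$$
Log canonicity is invariant under finite crepant covers. So $(Y,B+\pi^*G)$ is lc whenever $(Z,B_Z+G)$ is. Hence complements of $(Z,B_Z)$ of even index pull back with the same index.

Taking residues shows that the normalization of $S$, with its different, is crepant over $(Z,B_Z)$. By the Hurwitz formula, $B_Z\in\Phi_p$.

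Let $E\subset Y$ be a prime divisor dominating a curve $C\subset Z$, with multiplicity $\mu_E$. By (6.1), the denominator of $e\operatorname{mult}_CB_Z$ divides $m_E\mu_E$. The canonical bundle formula [Amb05], applied to $\Gamma_0$ plus a suitable general ample divisor, gives a klt log Fano boundary on $Z$. Its coefficient along $C$ is at least $1-1/(m_E\mu_E)$. So $(Z,B_Z)$ is $e$-admissible. We conclude by (1), doubling the index if necessary. ∎

## 7. Proof of the main theorems

### 7.1. Upper bounds

Theorem 6.2 gives the upper bounds in Theorem 1.1 and in the surface case of Theorem 1.3.

For a klt germ $(X\ni x,B)$, choose a $\mathbb Q$-complement with an lc place over $x$. Extract it on a $\mathbb Q$-factorial model, give it coefficient one, and run a $-(K+B)$-MMP over $X$. Let $\Xi$ be $\Gamma_0$ plus the pullbacks of many general hyperplane sections through $x$, taken with small coefficients. Lemma 6.1 and Theorem 6.2(1) give an $N$-complement with $p\mid N$ and $N\le N_p$.

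For Corollary 1.2, we may assume $p<10^7$. Choose an even multiple $p'$ of $p$ in $[10^7,2\cdot10^7]$. Then $\Phi_p\subset\Phi_{p'}$ and $N_{p'}<10^{30}$.

### 7.2. Optimality

For $p=2$, the following coefficients are those of [Pro01, Example 10.3.1]. For any $p\ge2$, put
$$(b_1,b_2,b_3,b_4)=\Big(\frac1p,\ \frac p{p+1},\ \frac{2q-2}{2q-1},\ \frac{2q}{2q+1}\Big).$$
These numbers lie in $\Phi_p$. Their sum is $3-\eta$, where $\eta=\frac1{q(4q^2-1)}$.

Four general lines with these coefficients give a klt log del Pezzo pair on $\mathbb P^2$. The cones over the lines give a klt log Fano pair on $\mathbb P^3$, and a klt germ at the vertex. The pair on $\mathbb P^3$ is not exceptional, because $-(K+B)$ has degree $1+\eta>1$.

In each of the three cases, a monotonic $N$-complement forces $\sum\lceil Nb_i\rceil\le3N$. This follows from the degree on $\mathbb P^2$, and from log canonicity at the vertex in the other two cases. If $N<N_p$, then
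$$\sum_i(\lceil Nb_i\rceil-Nb_i)\le N\eta<\frac1{2q+1}.$$
Each non-zero summand is at least $\frac1{2q+1}$, so every $Nb_i$ is an integer. Hence $p(p+1)(2q-1)=N_p$ divides $N$, a contradiction. This completes the proofs of Theorems 1.1 and 1.3. ∎
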